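\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\title[The dimension of the exceptional set]{The dimension of the exceptional set \\ of an $A$-hypergeometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $d\times n$ matrix whose toric ideal $I_A$ is not Cohen--Macaulay. Matusevich proved that if $I_A$ is generic, then the rank of $H_A(\beta)$ exceeds $\vol(A)$ on an affine space of dimension $d-2$. We show that if all but $k<n$ variables occur in every generator of $I_A$, then the same holds in dimension $d-\max\{2,\lfloor k/2\rfloor+1\}$. With no genericity hypothesis, every exceptional parameter lies on such a space of dimension at least $n-2^{n-d}$. Both bounds are optimal.
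\end{abstract}

\maketitle

\section{Introduction}

An $A$-hypergeometric system is a system of linear partial differential equations attached to an integer matrix and a complex parameter. Its rank is constant for most parameters, and this article is about the size of the set of remaining ones.

Throughout, $A$ is a $d\times n$ integer matrix whose columns $a_1,\dots,a_n$ generate $\Z^d$ and lie in an open half-space, and $m=n-d$. We call $A$ {\bf homogeneous} if its columns are distinct and have first coordinate $1$. Our bounds do not require homogeneity.

\begin{definition}
The {\bf toric ideal} of $A$ is
\[ I_A=\langle \partial^{v_+}-\partial^{v_-} : v\in\ker_{\Z}(A)\rangle\subset\C[\partial_1,\dots,\partial_n]. \]
For $\beta\in\C^d$, the {\bf $A$-hypergeometric system} $H_A(\beta)$ is the left ideal of the Weyl algebra generated by $I_A$ and the operators $\sum_j a_{ij}x_j\partial_j-\beta_i$. The {\bf exceptional set} is
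\[ \E(A)=\{\beta\in\C^d:\rank(H_A(\beta))>\vol(A)\}, \]
where $\vol(A)$ is the normalized volume of the convex hull of $A$ and the origin.
\end{definition}

Sturmfels conjectured that $\E(A)$ is empty exactly when $I_A$ is Cohen--Macaulay. For homogeneous $A$, Matusevich proved this when $m=2$ \cite{codim2}, and when $I_A$ is {\em generic} in the sense of Peeva and Sturmfels \cite{PSgeneric}, that is, generated by binomials of full support \cite{generic}. In both cases she obtained more: if $I_A$ is not Cohen--Macaulay, then $\E(A)$ contains an affine space of dimension $d-2$.

Matusevich, Miller and Walther \cite{MMW} then proved the conjecture in general. They described $\E(A)$ by local cohomology, and showed that it is a finite union of affine spaces of dimension at most $d-2$. Berkesch \cite{Berkesch} computed the rank at each parameter. These results give no lower bound on the dimension of a nonempty exceptional set, and the value $d-2$ is not always reached: in \cite{BF} the exceptional set is a union of lines, with $d$ arbitrary. We know of no lower bounds beyond the two of Matusevich.

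To measure the failure of genericity, we look at one variable at a time.

\begin{definition}
The variable $\partial_p$ is {\bf generic} if $I_A+\langle\partial_p\rangle$ is a monomial ideal.
\end{definition}

This holds whenever $I_A$ is generated by binomials $\partial^{v_+}-\partial^{v_-}$ with $v_p\neq0$. In particular, all variables of a generic toric ideal are generic. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $I_A$ is not Cohen--Macaulay and that at most $k$ variables are not generic, where $k<n$. Then $\E(A)$ contains an affine space of dimension $d-c$, where
\[ c\le \max\{2,\lfloor k/2\rfloor+1\}\qquad\text{and}\qquad c\le m. \]
Each bound is optimal: for every $c\geq3$ there is a homogeneous $A$ with $d=m=c$ and at most $2c-2$ nongeneric variables, whose exceptional set is finite and nonempty.
\end{theorem}

The case $k=0$ is the main theorem of \cite{generic}. Its conclusion persists with three nongeneric variables, and can fail with four. Our second result makes no genericity hypothesis and applies to every component.

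\begin{theorem}\label{thm:components}
Every irreducible component of $\E(A)$ has dimension at least $n-2^m$. For all $m\geq2$ and $n\geq2^m$, there is a homogeneous $A$ with a component of dimension exactly $n-2^m$.
\end{theorem}

For $m=2$ this says that {\em all} components have dimension $d-2$, which strengthens \cite{codim2}. For the largest component we also prove a quadratic bound, which we do not claim to be optimal.

\begin{theorem}\label{thm:largest}
If $I_A$ is not Cohen--Macaulay, then $\dim\E(A)\geq d-\binom{m+1}{2}-2$.
\end{theorem}

Unlike \cite{generic}, we do not construct hypergeometric functions. We start from \cite{MMW} and study the topology of systems of inequalities on the lattice $\ker_\Z(A)$.

Sections \ref{sec:background} and \ref{sec:spaces} translate the problem into this language. Section \ref{sec:critical} contains the topological estimates. The bounds of Theorems \ref{thm:main} and \ref{thm:components} are proved in Sections \ref{sec:generic} and \ref{sec:components}, and their optimality in Section \ref{sec:examples}. Section \ref{sec:largest} proves Theorem \ref{thm:largest}.

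\section{Lattice inequalities and local cohomology}\label{sec:background}

In this section we attach two complexes to a system of inequalities. Homology has complex coefficients, $\tH_{-1}(\emptyset)=\C$, and {\em acyclic} means that all reduced homology vanishes. We use Alexander duality, and the homological forms of the nerve theorem and of Quillen's fiber lemma; see \cite{Bjorner} for background. We write $[n]=\{1,\dots,n\}$ and omit braces around singletons.

Let $B$ be an $n\times m$ matrix whose columns are a basis of $\ker_\Z(A)$. We regard its rows $b_1,\dots,b_n$ as linear forms on $\R^m$. The polytope
\[ Q=\Big\{\lambda\in\R^n_{\geq0}:\sum\lambda_ib_i=0,\ \sum\lambda_i=1\Big\} \]
is a cross section of the cone dual to $\R_{\geq0}A$. For $\sigma\subseteq[n]$, let $Q_\sigma$ be the face of $Q$ consisting of the points supported in $\sigma$, and let $\sigma^\circ$ be the union of their supports. By Farkas' lemma,
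\begin{equation}\label{eq:farkas}
\text{some $w\in\Z^m$ has $b_iw=0$ on $\sigma^\circ$ and $b_iw>0$ on $\sigma\setminus\sigma^\circ$.}
\end{equation}

We call $\sigma$ a {\bf coface} if $\sigma=\sigma^\circ$. Cofaces are the complements of the faces of $A$. Let $r(\sigma)$ be the rank of $\{b_i:i\in\sigma\}$, and put $c(\sigma)=|\sigma|-r(\sigma)$. Then $c(\sigma)$ is the codimension of the span of $\{a_j:j\notin\sigma\}$, and $\dim Q_\sigma=c(\sigma)-1$ for a coface. A {\bf circuit} will always mean a minimal nonempty coface $T$. Circuits correspond to the vertices of $Q$, and satisfy $|T|=r(T)+1$.

\begin{definition}
Let $u\in\Z^n$ and $\ell_i(z)=u_i+b_iz$. A point $z\in\Z^m$ {\bf satisfies} $\tau\subseteq[n]$ if $\ell_i(z)\geq0$ for all $i\in\tau$, and $\tau$ is {\bf feasible} if such a point exists. Let $\Gamma_u(\sigma)$ be the simplicial complex of feasible subsets of $\sigma$, and let $\Phi_u(\sigma)$ be the union of the faces $Q_\tau$ for $\tau\in\Gamma_u(\sigma)$.
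\end{definition}

We omit $u$ when it is fixed.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item A set $\tau$ is feasible if and only if $\tau^\circ$ is. If $\sigma$ is not a coface, then $\Gamma(\sigma)$ is a cone.
\item If $\sigma$ is a coface, then $\tH_{h+r(\sigma)}(\Gamma(\sigma))\cong\tH_h(\Phi(\sigma))$ for all $h$.
\item Let $\rho\subseteq\sigma$ and fix $u_i$ for $i\in\rho$. If the $u_j$ with $j\in\sigma\setminus\rho$ are sufficiently negative, then $\Phi_u(\sigma)=\Phi_u(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add to a solution a large multiple of the vector in \eqref{eq:farkas}.

Part (2) is clear if $\sigma$ is feasible. Otherwise, $\Gamma(\sigma)$ lies in the boundary of a simplex, a sphere of dimension $|\sigma|-2$. Its complement is homotopy equivalent to the poset of infeasible proper subsets of $\sigma$. Likewise, $\Phi(\sigma)$ lies in the $(c(\sigma)-2)$-sphere $\partial Q_\sigma$, and its complement is homotopy equivalent to the poset of infeasible cofaces properly contained in $\sigma$. The map $\tau\mapsto\tau^\circ$ is a homotopy equivalence between these posets. Now apply Alexander duality in both spheres.

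For (3), note that $\sum\lambda_i\ell_i$ is the constant $\lambda\cdot u$ when $\lambda\in Q$. Thus
\begin{equation}\label{eq:real}
\lambda\cdot u\geq0\quad\text{if $\tau$ is feasible and $\lambda\in Q_\tau$.}
\end{equation}
For very negative $u_j$, this excludes every coface that meets $\sigma\setminus\rho$.
\end{proof}

Grade $S_A=\C[\partial]/I_A$ by $\deg\partial_j=a_j$, and let $\m$ be its graded maximal ideal. A coface $\tau$ is feasible exactly when $Au\in\N A+\Z\{a_j:j\notin\tau\}$. The Ishida complex \cite[Theorem 13.24]{MS} therefore gives
\begin{equation}\label{eq:ishida}
H_\m^{d-1-h}(S_A)_{Au}\cong\tH_h(\Phi_u([n])).
\end{equation}
The link with differential equations is the following result.

\begin{theorem}[{\cite[Theorem 1.1]{MMW}}]\label{thm:MMW}
The set $\E(A)$ is the Zariski closure of the set of $\beta\in\Z^d$ such that $H^i_\m(S_A)_\beta\neq0$ for some $i<d$.
\end{theorem}

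\section{Affine spaces of exceptional parameters}\label{sec:spaces}

We now describe the components of $\E(A)$. The device of making coordinates very negative is used in the same way by Katth\"an \cite{Katthan} for families of holes.

\begin{definition}
Let $\sigma$ be a coface. The pair $(\sigma,u)$ is {\bf exceptional} if $\tH_h(\Phi_u(\sigma))\neq0$ for some $h\geq0$. It is {\bf critical} if moreover no pair $(\rho,u)$ with $\rho\subsetneq\sigma$ is exceptional. The coface $\sigma$ is {\bf exceptional} if some pair $(\sigma,u)$ is. We put
\[ Z(\sigma,u)=Au+\C\{a_j:j\notin\sigma\}, \]
an affine space of dimension $d-c(\sigma)$.
\end{definition}

If $(\sigma,u)$ is exceptional, then $\sigma$ is infeasible and $c(\sigma)\geq2$. A minimal infeasible set $\tau$ is a coface with $\Phi(\tau)=\partial Q_\tau$. Hence
\begin{equation}\label{eq:minimal}
\text{if $\tau$ is minimal infeasible, it is a circuit or $(\tau,u)$ is exceptional.}
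\end{equation}

\begin{proposition}\label{prop:spaces}
If $(\sigma,u)$ is exceptional, then $Z(\sigma,u)\subseteq\E(A)$. Every irreducible component of $\E(A)$ equals $Z(\sigma,u)$ for some critical pair.
\end{proposition}

\begin{proof}
Make the coordinates of $u$ outside $\sigma$ very negative. The resulting points $Au$ are Zariski dense in $Z(\sigma,u)$. They lie in $\E(A)$ by Lemma \ref{lem:basic}(3), \eqref{eq:ishida} and Theorem \ref{thm:MMW}. This proves the first assertion.

The graded dual of $\bigoplus_{i<d}H^i_\m(S_A)$ is a finitely generated $S_A$-module. A graded prime filtration shows that the degrees in Theorem \ref{thm:MMW} form a finite union of sets $Au-\N\{a_j:j\notin\sigma\}$, with $\sigma$ a coface. By Lemma \ref{lem:basic}(3) these pairs $(\sigma,u)$ are exceptional, and each component is one of the spaces $Z(\sigma,u)$. Its pair is critical, since $\rho\subsetneq\sigma$ implies $Z(\rho,u)\supsetneq Z(\sigma,u)$ for cofaces.
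\end{proof}

\section{The homology of a critical pair}\label{sec:critical}

In this section $(\sigma,u)$ is critical. We write $r=r(\sigma)$, $c=c(\sigma)$ and $\Phi=\Phi(\sigma)$, and fix $h\geq0$ with $\tH_h(\Phi)\neq0$. All circuits are subsets of $\sigma$. For every $\rho\subsetneq\sigma$, the complex $\Phi(\rho)=\Phi\cap Q_\rho$ is empty or acyclic.

Lemmas \ref{lem:feasible} and \ref{lem:infeasible} adapt the subadditivity theorem of Herzog and Srinivasan \cite{HS}. Varbaro and Zaare-Nahandi \cite{VZ} used that theorem in a similar way for Buchsbaum complexes of small codimension.

\begin{lemma}\label{lem:feasible}
Let $T$ be a feasible circuit, $F=\sigma\setminus T$, and
\[ \Lambda=\{J\subseteq T: F\cup J\text{ is feasible}\}. \]
Then $\tH_{h+|T|-c}(\Lambda)\neq0$ and $c\le h+|T|$.
\end{lemma}

\begin{proof}
For $G\subseteq F$, let $C_G$ be the subquotient of the augmented chain complex of $\Gamma(\sigma)$ spanned by the faces $\tau$ with $\tau\cap F=G$. The augmented chain complex of $\Gamma(T\cup G)$ has a filtration with quotients $C_{G'}$, for $G'\subseteq G$.

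If $G\neq F$, then $\Phi(T\cup G)$ is nonempty and hence acyclic, so $\Gamma(T\cup G)$ is acyclic by Lemma \ref{lem:basic}. By induction on $|G|$, the complex $C_G$ is exact for all $G\neq F$. Therefore
\[ 0\neq\tH_{h+r}(\Gamma(\sigma))\cong H_{h+r}(C_F)\cong\tH_{h+r-|F|}(\Lambda), \]
and $r-|F|=|T|-c$.

By \eqref{eq:real}, every lattice point satisfies at least one inequality of $T$. So $\Lambda\neq\{\emptyset\}$, and $\Lambda$ has no homology in negative degrees.
\end{proof}

\begin{observation}\label{obs:span}
If a circuit $T$ has $r+1$ elements, then each $\pm b_i$ with $i\in\sigma$ is a nonnegative combination of the $b_j$ with $j\in T$. Hence every set between $T$ and $\sigma$ is a coface. Moreover, if $b_iw>0$ for some $i\in\sigma$, then $b_jw>0$ for some $j\in T$.
\end{observation}

\begin{lemma}\label{lem:disconnected}
If $\Phi$ is disconnected, then $c\le r$.
\end{lemma}

\begin{proof}
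Suppose not. By Lemma \ref{lem:feasible} with $h=0$, we have $c=r+1$, and each feasible circuit has $r+1$ elements. Its complement in $\sigma$ has $r\geq1$ elements. Circuits in different components of $\Phi$ have disjoint complements, because $\Phi(\rho)$ is connected or empty for $\rho\subsetneq\sigma$. If two components had at least two vertices each, we would get $|\sigma|\geq2r+2$. Since $|\sigma|=2r+1$, some component is a single vertex $Q_T$.

Let $z_0$ satisfy $T$, and let $F,\Lambda$ be as in Lemma \ref{lem:feasible}. For $i\in F$, the face $Q_{T\cup i}$ is an edge by Observation \ref{obs:span}. It does not lie in $\Phi$, so $\ell_i(z_0)<0$.

The convex cone $K=\{w\in\R^m:b_iw>0\text{ for all }i\in F\}$ is covered by the open sets $K_j=\{w\in K:b_jw>0\}$, for $j\in T$. The nerve $\Lambda'$ of this cover is connected. Taking large integer vectors $w$ shows that $\Lambda'\subseteq\Lambda$. If $z$ satisfies $F\cup J$, then $z-z_0\in K$. So $z-z_0\in K_j$ for some $j$, and then $z$ satisfies $F\cup J\cup j$. Thus every face of $\Lambda$ is joined to a vertex of $\Lambda'$. This gives $\tH_0(\Lambda)=0$, contrary to Lemma \ref{lem:feasible}.
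\end{proof}

\begin{lemma}\label{lem:infeasible}
If some proper subset of $\sigma$ is infeasible, then $c\le2r$.
\end{lemma}

\begin{proof}
By \eqref{eq:minimal} there is an infeasible circuit $T$. The complexes $\Phi(\sigma\setminus j)$, for $j\in T$, cover $\Phi$, and their intersections are empty or acyclic. Thus $\Phi$ has the homology of the nerve
\[ N_T=\{J\subseteq T:\Phi(\sigma\setminus J)\neq\emptyset\}. \]
Hence $h\le|T|-2\le r-1$. Now apply Lemma \ref{lem:feasible} to any feasible circuit.
\end{proof}

\section{Moving a generic inequality}\label{sec:generic}

In this section $\partial_p$ is a generic variable. We first record what this means for lattice points.

\begin{lemma}\label{lem:tie}
If $z\neq z'$ are lattice points with $b_pz=b_pz'$, then some $z''\in\Z^m$ has $b_pz''>b_pz$ and $b_iz''\geq\min\{b_iz,b_iz'\}$ for all $i$. Every coface $\sigma$ containing $p$ has $r(\sigma)=m$.
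\end{lemma}

\begin{proof}
Let $v=B(z-z')$. The monomial ideal $I_A+\langle\partial_p\rangle$ contains $\partial^{v_+}$. Hence there is $v'\in\N^n$ with $Av'=Av_+$ and $v'_p>0$. Since $v_+=Bz-\min\{Bz,Bz'\}$, we can write $v'=Bz''-\min\{Bz,Bz'\}$, as required.

If $r(\sigma)<m$, apply this to $z'=0$ and a nonzero $z$ annihilated by all $b_i$ with $i\in\sigma$. Then $b_iz''\geq0$ on $\sigma$ and $b_pz''>0$, which is impossible for a coface.
\end{proof}

The next result is a homological counterpart of the chain theorem of Ho\c{s}ten and Thomas \cite{HT}, on which \cite{generic} relies. The splitting in its proof reflects the fine grading on the local cohomology of a monomial ideal \cite{Takayama}.

\begin{proposition}\label{prop:generic}
Let $\sigma$ be minimal among the exceptional cofaces containing $p$. Then $\sigma$ is minimal among all exceptional cofaces. For every exceptional pair $(\sigma,u)$, the set $\sigma\setminus p$ is feasible and $\Phi_u(\sigma)$ is disconnected.
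\end{proposition}

\begin{proof}
Put $\rho=\sigma\setminus p$, and fix arbitrary integers $u_i$ for $i\in\rho$. For $\tau\subseteq\rho$ and $t\in\Z$, let $\Gamma^t_\tau$ be the complex $\Gamma_u(\tau\cup p)$ with $u_p=-t$. Then $\Gamma^{t+1}_\tau\subseteq\Gamma^t_\tau$.

The faces in the difference are the sets $J\cup p$, with $J\subseteq\tau$, such that the maximum of $b_p$ over the points satisfying $J$ equals $t$. By Lemma \ref{lem:tie}, this maximum is attained at a unique point $z(J)$. If $J'\subseteq J$ both give such faces, then $z(J')=z(J)$. So the chain complex of the pair $(\Gamma^t_\tau,\Gamma^{t+1}_\tau)$ is a direct sum
\[ \bigoplus_{b_pz=t}C(\tau,z), \]
where $C(\tau,z)$ is spanned by the faces with $z(J)=z$. With $P(z)=\{i\in\rho:\ell_i(z)\geq0\}$, we have $C(\rho,z)=C(P(z),z)$.

For $\tau\neq\rho$, the minimality of $\sigma$ and Lemma \ref{lem:basic} give $\tH_l(\Gamma_\tau^t)=0$ for all $l\geq m$ and all $t$. Hence $H_l(C(\tau,z))=0$ for $l>m$. If $\sigma\notin\Gamma^t_\rho$, then $P(z)\neq\rho$ whenever $b_pz=t$, and so $H_l(\Gamma^t_\rho,\Gamma^{t+1}_\rho)=0$ for $l>m$. We conclude that, whenever $\sigma\notin\Gamma_\rho^t$, the map
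\begin{equation}\label{eq:move}
\tH_l(\Gamma^{t+1}_\rho)\longrightarrow\tH_l(\Gamma^t_\rho)
\end{equation}
is injective for $l=m$ and bijective for $l>m$. Recall that $r(\sigma)=m$.

Suppose $\rho$ is infeasible. Then \eqref{eq:move} is injective for all $t$ and all $l\geq m$. For very negative $t$, the complex $\Gamma^t_\rho$ is a cone with apex $p$. By Lemma \ref{lem:basic}(2), no value of $u_p$ makes $(\sigma,u)$ exceptional. Thus $\rho$ is feasible for every exceptional pair $(\sigma,u)$.

If $\rho$ contained an exceptional coface, Lemma \ref{lem:basic}(3) would produce an exceptional pair $(\sigma,u)$ with $\rho$ infeasible. So $\sigma$ is minimal among all exceptional cofaces.

Finally, let $(\sigma,u)$ be exceptional. Then \eqref{eq:move} is bijective for $l>m$ and all $t\geq-u_p$. For large $t$, the complex $\Phi(\sigma)$ becomes $\Phi(\rho)=Q_\rho$, which has no homology in positive degrees. By Lemma \ref{lem:basic}(2), $\tH_h(\Phi_u(\sigma))=0$ for all $h>0$. Therefore $\tH_0(\Phi_u(\sigma))\neq0$.
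\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm:main}]
Since $k<n$, there is a generic variable $\partial_p$. By \eqref{eq:ishida}, the coface $[n]$ is exceptional. Choose $\sigma$ as in Proposition \ref{prop:generic} and an exceptional pair $(\sigma,u)$, and put $c=c(\sigma)$. The pair is critical, $\Phi=\Phi_u(\sigma)$ is disconnected, and $Z(\sigma,u)\subseteq\E(A)$ has dimension $d-c$. Lemma \ref{lem:disconnected} gives $c\le m$. It remains to show that $k\geq2(c-1)$ when $c\geq3$.

Let $\Phi_1$ be a component of $\Phi$. The graph of $Q_\sigma$ is connected, so some edge $E$ has exactly one endpoint in $\Phi_1$. Going around a two-dimensional face containing $E$, we find a second such edge $E'$. Neither edge lies in $\Phi$. Since $\dim Q_\sigma=c-1$, at least $c-2$ facets contain $E$, and a further facet contains $E'$. So at least $c-1$ facets meet $\Phi_1$ without lying in $\Phi$.

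The same holds for a second component, and no facet meets two components because the pair is critical. Every facet of $Q_\sigma$ has the form $Q_{\sigma\setminus i}$. Hence $\sigma\setminus i$ is infeasible for at least $2(c-1)$ indices $i\in\sigma$.

As $\sigma$ is minimal among all exceptional cofaces, Proposition \ref{prop:generic} applies to every generic variable indexed by $\sigma$. So none of these $2(c-1)$ variables is generic.
\end{proof}

\section{Bounding every component}\label{sec:components}

For Theorem \ref{thm:components} we need to improve Lemma \ref{lem:infeasible} in one case.

\begin{lemma}\label{lem:nine}
In the situation of Lemma \ref{lem:infeasible}, $(r,c)\neq(3,6)$.
\end{lemma}

\begin{proof}
Suppose $(r,c)=(3,6)$, so that $|\sigma|=9$. Equality holds throughout the proof of Lemma \ref{lem:infeasible}. Thus $h=2$, every circuit in $\sigma$ has four elements, and $N_T$ is the boundary of a tetrahedron for each infeasible circuit $T$. In particular $\dim\tH_2(\Phi)=1$.

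Let $\Psi$ be the union of the faces of $Q_\sigma$ disjoint from $\Phi$. We claim that $\Psi\cap Q_\rho$ is acyclic for every infeasible coface $\rho\subsetneq\sigma$. This is clear if $\Phi(\rho)=\emptyset$. Otherwise, by induction and Quillen's fiber lemma, $\Psi\cap Q_\rho$ has the homology of the poset of infeasible cofaces properly contained in $\rho$. That is the homology of $\partial Q_\rho\setminus\Phi(\rho)$, which is acyclic by Alexander duality. The same argument for $\rho=\sigma$, in the $4$-sphere $\partial Q_\sigma$, gives $\dim H_1(\Psi)=1$.

Let $T$ be an infeasible circuit and $F=\sigma\setminus T$. The shape of $N_T$ says that $\Phi(F)=\emptyset$ and that $\Phi(F\cup j)\neq\emptyset$ for all $j\in T$. If $F$ contained no circuit, then \eqref{eq:farkas} and Observation \ref{obs:span} would give a vector $w$ positive on some $F\cup j$, which is impossible. So $Q_F$ is an edge of $\Psi$. The two-dimensional faces containing it are the $Q_{F\cup j}$, and none lies in $\Psi$.

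Form a graph on the infeasible circuits by joining disjoint ones. We have just seen that every vertex has degree two. Order each circuit so that its vectors $b_i$ are the vertices of a positively oriented tetrahedron. Give an edge $\{T,T'\}$ the sign of the permutation $(T,T',x)$ of $\sigma$, where $x$ is the remaining element. This sign is symmetric in $T$ and $T'$.

The two neighbors of $T$ have the form $G\cup x$ and $G\cup y$ with $|G|=3$. Both tetrahedra contain the origin in their interior, so $b_x$ and $b_y$ lie on the same side of their common triangle. Hence the two edges at $T$ have opposite signs. The graph therefore contains a cycle $T_1,\dots,T_{2s}$ of even length, and $s\geq3$ because a vertex is determined by its two neighbors.

The edge $Q_{\sigma\setminus T_i}$ joins $Q_{T_{i-1}}$ to $Q_{T_{i+1}}$. These edges form two disjoint cycles in $\Psi$, and lie in no two-dimensional face of $\Psi$. So $\dim H_1(\Psi)\geq2$, a contradiction.
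\end{proof}

\begin{proof}[Proof of the bound in Theorem \ref{thm:components}]
We may assume $m\geq2$, as otherwise $I_A$ is Cohen--Macaulay. By Proposition \ref{prop:spaces}, we must show that $c\le2^m-m$ for every critical pair $(\sigma,u)$.

Doignon's theorem \cite{Doignon} states that a finite system of linear inequalities with no solution in $\Z^r$ has a subsystem of at most $2^r$ inequalities with no solution in $\Z^r$. The forms $b_i$ with $i\in\sigma$ factor through a lattice of rank $r$. So if $\sigma$ is minimal infeasible, then $c\le2^r-r\le2^m-m$.

Otherwise $c\le2r\le2m$ by Lemma \ref{lem:infeasible}, which suffices for $m\geq4$. For $m=3$, Lemma \ref{lem:nine} gives $c\le5$. For $m=2$, the ring $S_A$ has projective dimension at most $3$ over $\C[\partial]$ by \cite{PScodim2}, and hence depth at least $d-1$. Then $h=0$ by Lemma \ref{lem:basic}(3) and \eqref{eq:ishida}, and Lemma \ref{lem:disconnected} gives $c\le2$.
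\end{proof}

\section{Two families of examples}\label{sec:examples}

In this section we complete the proofs of Theorems \ref{thm:main} and \ref{thm:components}. We specify $A$ through $B$. A matrix $B$ comes from a homogeneous $A$ if its rows generate $\Z^m$ and sum to zero, and no vector $Bz$ is a difference of two distinct unit vectors.

\subsection*{Optimality in Theorem \ref{thm:main}}

Let $e=c-1\geq2$. Define $\gamma,\delta,\alpha\in\N^e$ by
\[ \gamma=(2,1,\dots,1),\qquad \delta_1=\alpha_1=2e-1,\qquad \delta_i=3e-i\quad(i\geq2), \]
with any choice of $2\alpha_1<\alpha_2<\dots<\alpha_e$. Then $\delta_1<\delta_e<\dots<\delta_2<2\delta_1$, we have $\delta\le\alpha$, and the ratios $\alpha_i/\delta_i$ increase with $i$. Put $\kappa=\delta\cdot\gamma-1$.

Let $L\subset\Z^{2e+2}$ be the saturated lattice of rank $e+1$ consisting of the vectors $(\xi,\eta,\pi,\chi)$ with
\[ \eta=t\gamma-\xi,\qquad\pi=t-\alpha\cdot\xi,\qquad\chi=t-\delta\cdot\eta=\delta\cdot\xi-\kappa t, \]
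for $\xi\in\Z^e$ and $t\in\Z$. We rename the variables $\partial_j$ as $x_1,\dots,x_e$, $y_1,\dots,y_e$, $p$, $q$. The toric ideal $I$ of $L$ contains the binomials
\begin{align*}
&x_iq^{\delta_i}-y_ip^{\alpha_i} && (1\le i\le e),\\
&y_ix_j-x_iy_jp^{\alpha_j-\alpha_i}q^{\delta_i-\delta_j} && (2\le i<j\le e),\\
&y_1^2x_j-x_1^2y_jp^{\alpha_j-2\alpha_1}q^{2\delta_1-\delta_j} && (2\le j\le e),\\
&y_1x_jq^{\delta_j-\delta_1}-x_1y_jp^{\alpha_j-\alpha_1} && (2\le j\le e),\\
&x^ay^{\gamma-a}-p^{\alpha\cdot a-1}q^{\delta\cdot(\gamma-a)-1} && (0\le a\le\gamma,\ a\neq0,\gamma),\\
&x^\gamma q-p^{\alpha\cdot\gamma-1},\qquad q^\kappa-y^\gamma p.
\end{align*}
It is homogeneous for the positive grading in which $p,q,y_1,\dots,y_{e-1}$ have degree $1$, $\deg y_e=\kappa-1-e$, and $\deg x_i=\deg y_i+\alpha_i-\delta_i$. Let $J\subset R=\C[x,y,q]$ be generated by the first terms of the displayed binomials.

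\begin{lemma}\label{lem:initial}
We have $I+\langle p\rangle=\langle J,p\rangle$. The variables $p$ and $q$ are generic.
\end{lemma}

\begin{proof}
For the equality, let $v=(\xi,\eta,\pi,\chi)\in L$ be nonzero with $\pi\geq0$. It suffices to show that the monomial $w$ with exponent $v_-$ lies in $J$. Suppose it does not.

If $\xi=0$, then $t\geq1$ and $\chi\le-\kappa$. If $\xi\geq0$ is nonzero, then $t\geq\delta\cdot\xi\geq2$, and $\chi\le(1-\kappa)t\le-\kappa$. In both cases $q^\kappa$ divides $w$. So there is a largest index $j$ with $\xi_j<0$.

Suppose $t<0$, so that $\xi+\eta\le-\gamma$. If $\eta\geq0$, then $x^\gamma q$ divides $w$. Otherwise $w$ involves both an $x$ and a $y$ variable, and since $e\geq2$, it is divisible by some $x^ay^{\gamma-a}$ with $a\neq0,\gamma$. Hence $t\geq0$.

As $w\notin J$, we have $\eta_i\geq0$ for $2\le i<j$, and $\eta_1\geq-1$ if $j\geq2$. Put $\epsilon=1$ if $j\geq2$ and $\eta_1=-1$, and $\epsilon=0$ otherwise. The first and fourth families of generators give
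\begin{equation}\label{eq:chi}
\chi\geq1-\delta_j+\epsilon\delta_1.
\end{equation}

Suppose $t>0$. With $\theta_i=\delta_j\alpha_i\xi_i+\alpha_j\delta_i\eta_i$, we have
\[ \delta_j\pi+\alpha_j\chi=(\delta_j+\alpha_j)t-\sum_i\theta_i. \]
Here $\theta_j\geq\alpha_j\delta_jt$. Since the ratios $\alpha_i/\delta_i$ increase, $\theta_i\geq\alpha_j\delta_it>\delta_jt$ for $i>j$. Similarly $\theta_i\geq\delta_j\alpha_it>\delta_jt$ for $2\le i<j$, and $\theta_1>\delta_jt-\epsilon\alpha_j\delta_1$ if $j\geq2$. There is at least one $i\neq j$, so $\chi<(1-\delta_j)t+\epsilon\delta_1$. This contradicts \eqref{eq:chi}.

Suppose finally that $t=0$, so that $\eta=-\xi$. Put $l=\max\{j,2\}$ and $s=\xi_2+\dots+\xi_e$. We have $\xi_i\le0$ for $2\le i<l$ and $\xi_i\geq0$ for $i>l$. Therefore
\[ 0\geq\alpha\cdot\xi\geq\alpha_1\xi_1+\alpha_ls,\qquad\chi\le\delta_1\xi_1+\delta_ls. \]
If $\xi_1<0$, then $2s<-\xi_1$. So $\chi\le-\delta_1$, and $x_1q^{\delta_1}$ divides $w$. If $\xi_1\geq0$, then $l=j$ and $\xi_1=\epsilon$. In this case $s<0$, for otherwise some $\xi_i$ with $i>j$ would be positive, giving $\alpha\cdot\xi>0$. Thus $\chi\le\epsilon\delta_1-\delta_j$, again contradicting \eqref{eq:chi}.

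This proves the equality. Since $p$ is a nonzerodivisor modulo $I$, Nakayama's lemma shows that the displayed binomials generate $I$. Each of them involves both $p$ and $q$.
\end{proof}

\begin{lemma}\label{lem:finite}
The module $\bigoplus_{i<e}H^i_\m(R/J)$ is nonzero and has finite length.
\end{lemma}

\begin{proof}
For a monomial $w\notin J$, let $\Delta_w$ be the Stanley--Reisner complex of $\sqrt{J:w}$. By Takayama's formula \cite{Takayama}, the part of $H^i_\m(R/J)$ in a fine degree with positive part $w$ and negative support $G$ is $\tH^{i-|G|-1}(\operatorname{link}_{\Delta_w}G)$. It is zero if $w\in J$ or $G\notin\Delta_w$.

For $1\le l\le e$, let $K_l$ be the stacked $e$-ball with facets $\{y_j,\dots,y_e,x_1,\dots,x_j\}$, where $1\le j\le l$. Its ideal is generated by $q$, the $y_ix_j$ with $i<j$, and the $x_j$ with $j>l$. Put $\mu_j=\{y_{j+1},\dots,y_e,x_1,\dots,x_j\}$. Then $\mu_1,\dots,\mu_{l-1}$ are the interior ridges of $K_l$, while $\mu_0$ and $\mu_l$ are facets of the sphere $\partial K_l$. The generators of $J$ give the following complexes $\Delta_w$.
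\begin{itemize}
\item For $w=q^s$ with $s<\delta_1$: the sphere $\partial K_e$, with $\mu_e$ removed if $s>0$.
\item For $w=x_1q^s$ with $s<\delta_1$: the preceding complex, with $\mu_0$ removed.
\item For $w=y_1q^s$ with $s<\delta_1$: some $\partial K_l$, with $\mu_l$ removed.
\item For $w=x_1y_1q^s$ with $s<\delta_1$: the star of $x_1$ in the preceding complex.
\item For $w=q^s$ with $\delta_1\le s<\kappa$: the link of $x_1$ in some $K_l$.
\end{itemize}
Every other $\Delta_w$ is the star of a nonempty face in one of these. Indeed, the minimal generators of $J:q^s$ not involving $q$ have degree at most two in $x_1$ and in $y_1$, have degree at most one in the other variables, and are squarefree for $s\geq\delta_1$.

Thus every $\Delta_w$ is a combinatorial manifold of dimension $e-1$, possibly with boundary. Degrees with $G\neq\emptyset$ therefore contribute only to $i=e$. Moreover $\Delta_w$ is a ball or a sphere, except when $w=x_1q^s$ with $0<s<\delta_1$. In these finitely many cases it is a sphere with two disjoint facets removed, and $\tH^{e-2}(\Delta_w)\neq0$.
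\end{proof}

Let $S$ be the quotient by $I$, which has dimension $e+1=c$. By the two lemmas, $S$ is not Cohen--Macaulay, but it is Cohen--Macaulay at every prime other than $\m$ that contains $p$. The binomials $x^\gamma q-p^{\alpha\cdot\gamma-1}$ and $x_iq^{\delta_i}-y_ip^{\alpha_i}$ show that inverting $p$ inverts every variable, so $S[p^{-1}]$ is regular. Hence $\bigoplus_{i<c}H^i_\m(S)$ is nonzero of finite length. By Theorem \ref{thm:MMW}, the exceptional set is finite and nonempty.

To make the example homogeneous, multiply each row of $B$ by the degree of its variable. The new rows sum to zero. Modulo the rows $\eta_1,\dots,\eta_{e-1},\chi$, the dual of $L$ is generated by $\eta_e$, with $t=2e\,\eta_e$. The rows of $x_1$ and $x_e$ become $4e\,\eta_e$ and $(2e-1)\deg(x_e)\,\eta_e$. Choose $\alpha_e$ so that $\deg x_e$ is prime to $2e$. Then the new rows generate the dual lattice.

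The new toric ideal is obtained by raising each variable to the power given by its degree. So $p$ and $q$ remain generic, and the ideal contains no difference of two variables. The exceptional cofaces do not change, since $u_i+Nb_iz\geq0$ is equivalent to $\lfloor u_i/N\rfloor+b_iz\geq0$ for $N>0$. By Proposition \ref{prop:spaces}, the exceptional set is still finite and nonempty. This completes the proof of Theorem \ref{thm:main}.

\subsection*{Optimality in Theorem \ref{thm:components}}

We adapt the usual example showing that Doignon's bound is sharp. Choose $2^m$ rows, one in each open orthant, as follows.

For $m=2$, take $(1,1)$, $(-1,-2)$, $(-1,2)$, $(1,-1)$. For $m\geq3$, let $e_1,\dots,e_m$ be the unit vectors and $\one$ their sum. Take all vectors in $\{\pm1\}^m$, but replace $-\one$ by $-2\cdot\one$, and each $2e_i-\one$ by $3e_i-\one$. In both cases, append $n-2^m$ zero rows. The rows sum to zero and generate $\Z^m$, and every nonzero vector $Bz$ has at least three nonzero entries. So $B$ comes from a homogeneous $A$.

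Index the nonzero rows by $\sigma=\{0,1\}^m$, in such a way that $b_\varepsilon$ is negative exactly in the positions where $\varepsilon_i=1$. Define $u$ by
\[ \ell_\varepsilon(y)=b_\varepsilon(y-\varepsilon)-1, \]
with $u_j=0$ on the zero rows. Each lattice point violates the inequality of the nearest vertex of the unit cube. On the other hand, $\ell_\varepsilon(y)>-1$ for all $y\in[0,1]^m$ other than $\varepsilon$. So $\sigma$ is minimal infeasible. As $c(\sigma)=2^m-m\geq2$, the pair $(\sigma,u)$ is exceptional, and $Z(\sigma,u)$ has dimension $n-2^m$.

Let $Z(\rho,u')$ be a component containing it, with $(\rho,u')$ critical. There is $y\in\C^m$ with $u'_i=\ell_i(y)$ for all $i\in\rho$. Taking real parts and changing $u'$ by an element of $\ker_\Z(A)$, we may assume $y\in[0,1)^m$. If $y\neq0$, these integers $u'_i$ exceed $-1$, so $\rho$ is feasible for $u'$, which is impossible. Hence $y=0$, and the infeasibility of $\rho$ forces $\rho\supseteq\sigma$. So $Z(\sigma,u)$ is itself a component. This completes the proof of Theorem \ref{thm:components}.

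\section{The largest component of the exceptional set}\label{sec:largest}

The small components just constructed come from minimal infeasible systems. If such a system is very large, tightening its inequalities produces a smaller exceptional coface.

\begin{proof}[Proof of Theorem \ref{thm:largest}]
Let $\sigma$ be a minimal exceptional coface, $r=r(\sigma)$ and $c=c(\sigma)$. We show that $c\le\binom{r+1}{2}+2$. This number is at least $2r$, so by Lemma \ref{lem:infeasible} we may assume that $\sigma$ is minimal infeasible for some $u$.

Fix a relation $\sum_{i\in\sigma}\lambda_ib_i=0$ with positive integer coefficients. For each such $u$ all circuits in $\sigma$ are feasible, so $\lambda\cdot u\geq0$. Choose $u$ with $\lambda\cdot u$ least. After $u_i$ is lowered by one, $\sigma$ has an infeasible proper subset. By \eqref{eq:minimal} and the minimality of $\sigma$, it then has an infeasible circuit $T_i$, and $i\in T_i$.

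Return to $u$, and let $z_j$ satisfy $\sigma\setminus j$. Then $\ell_j(z_j)<0$. By the choice of $T_i$, we have $\ell_i(z_j)=0$ whenever $j\notin T_i$.

We claim that if $W\subseteq\sigma$ and the affine functions $\ell_i$ with $i\in W$ span a space of dimension $s$, then $|W|\le\binom{s+1}{2}+1$. This is clear for $s=0$. We use induction on $s$.

Suppose $|T_i\cap W|\le s$ for all $i\in W$. The matrix $(\ell_i(z_j))_{i,j\in W}$ has at most $s$ nonzero entries in each row, and hence in some column $j$. The functions $\ell_i$ with $i\in W$ that vanish at $z_j$ span a space of dimension less than $s$. So $|W|\le s+\binom{s}{2}+1$, as claimed.

Suppose instead that $|T_i\cap W|>s$ for some $i$. The functions indexed by $T_i\cap W$ are dependent. So $T_i\subseteq W$ and $|T_i|=s+1$, these functions span the whole space, and a positive combination of them is zero. For $j\in W\setminus T_i$ they would all vanish at $z_j$, forcing $\ell_j(z_j)=0$. Thus $|W|=s+1$, and the claim follows.

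Taking $W=\sigma$ gives $r+c\le\binom{r+2}{2}+1$, which is the required bound.
\end{proof}

The bound $c\le m$ of Theorem \ref{thm:main} can fail when no variable is generic.

\begin{example}
On the lattice $\{z\in\Z^5:\sum z_i=0\}$, take the ten forms $z_i+z_j$ with $i<j$ as the rows of $B$. Then $m=4$ and $d=6$. On the translate $\sum z_i=3$, the system $z_i+z_j\geq1$ is minimal infeasible. So $\E(A)\neq\emptyset$.

We claim that, for any $u$, a proper subsystem with a real solution is feasible. Let $f_1\geq\dots\geq f_5$ be the fractional parts of a real solution, after relabeling, and let $s$ be their sum. We need $g\in\Z^5$ with sum $s$ and with $g_i+g_j\geq\lfloor f_i+f_j\rfloor$ for all pairs except one omitted pair.

For $s=3$, put zeros on the omitted pair and ones elsewhere. For $s\neq3$, put ones in the first $s$ positions and zeros elsewhere. This works unless $f=(\frac12,\frac12,\frac12,\frac12,0)$. In that case, by symmetry, the omitted pair is $\{3,4\}$ or $\{4,5\}$, and we use $(1,1,0,0,0)$ or $(1,1,1,0,-1)$ respectively.

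By Farkas' lemma, for a proper coface $\rho$ the complex $\Phi_u(\rho)$ is the union of the faces of $Q_\rho$ lying in the half-space $\lambda\cdot u\geq0$. Such a complex is empty or contractible. So $\E(A)$ is finite, of codimension $6>m$.
\end{example}

One question remains open: we have not determined the optimal bound in Theorem \ref{thm:largest}, or whether it is linear in $m$. By Lemma \ref{lem:infeasible}, a component of codimension greater than $2m$ can only come from a minimal infeasible system.

\end{document}
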